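\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{PL_LI}{PL locally indicable Theorem~\ref{theorem:LI}}
\newtheorem*{PL_CO}{PL circularly orderable Theorem~\ref{theorem:CO}}
\newtheorem*{BH}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PL{\textnormal{PL}}
\def\Homeo{\textnormal{Homeo}}
\def\Id{\textnormal{Id}}

\begin{document}

\title{Local indicability of PL groups by blowing up twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari and Rolfsen proved that the orientation-preserving PL homeomorphisms of a connected manifold that fix a submanifold of codimension 1 form a locally indicable group. We give a short proof by induction on dimension, based only on the fact that a PL map is homogeneous near each point. It needs no triangulation of the manifold, no description of fixed sets, and no general position argument. The same method gives their theorem on circular orders in codimension 2.
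\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the group $\PL_+(M,K)$ of orientation-preserving PL homeomorphisms of a connected manifold $M$ that restrict to the identity on a submanifold $K$. The example to keep in mind is a cube and its boundary. Calegari and Rolfsen \cite{CR} showed that this group is locally indicable, and hence left orderable, when $K$ has codimension at most 1; see also \cite[Chapter~8]{Clay_Rolfsen}. Some regularity is needed: Hyde \cite{Hyde} showed that the group of all boundary-fixing homeomorphisms of the square is not left orderable.

The proof in \cite[\S~3.3]{CR} searches for a point where a finitely generated subgroup acts linearly on a half-space, and it has three parts. First, the fixed set is a polyhedron whose frontier has codimension exactly 1. Second, at a generic point of a top-dimensional face of that frontier, all the generators are linear on each side of the face. Third, the group of matrices that can occur there is locally indicable. Rolfsen's two arguments for surfaces \cite{Rolfsen_survey, Rolfsen_view} also begin by finding such a point.

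We avoid the search, and with it all three parts. Take \emph{any} frontier point of the interior of the fixed set, and blow up the action there, that is, pass to tangent maps. Then do the same again. The resulting action commutes with a one-parameter group of translations, and dividing by these lowers the dimension. The only tools are a connectedness argument (Lemma~\ref{lemma:blow_up}) and a one-line identity (Lemma~\ref{lemma:translation}).

\subsection{Statement of results}

In \S~\ref{section:background} we recall the terminology of orderable groups. In \S~\ref{section:PL} we prove the main theorem of \cite{CR} in full generality:

\begin{PL_LI}
If $M$ is a connected orientable $\PL$ manifold and $K$ is a nonempty closed $\PL$ submanifold of codimension $0$ or $1$, then $\PL_+(M,K)$ is locally indicable, and so left orderable.
\end{PL_LI}

The manifold may be noncompact and may have boundary. Local indicability is proved from the definition of a PL map, and left orderability then follows from the Burns--Hale theorem, as it does in \cite{CR}.

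In \S~\ref{section:circular} we use the same lemmas to recover the companion result:

\begin{PL_CO}
If $M$ is a connected orientable $\PL$ manifold and $K$ is a nonempty closed $\PL$ submanifold of codimension $2$, then $\PL_+(M,K)$ is circularly orderable.
\end{PL_CO}

The proof in \cite[\S~6.2]{CR} passes to countable subgroups and chooses a point that is generic for all their elements. Here neither step is needed.

\subsection{Acknowledgement}

Both theorems are due to Calegari and Rolfsen; only the proofs are offered as new. Studying a finitely generated group at the edge of its fixed set is the idea behind their proof and behind Thurston's stability theorem \cite{Thurston}. In dimension 1 our argument is the classical one with slopes, which goes back to Chehata \cite{Chehata}.

The statement on which we induct, Proposition~\ref{proposition:partial}, is essentially contained in Ye's PL stability theorem \cite[Theorem~1.3]{Ye}. Ye also uses the action on rays at a fixed point, but his argument moves through the vertices of a triangulation and invokes the absence of torsion among boundary-fixing homeomorphisms of a disk. We do not use his result.

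The conical description of PL maps is standard \cite[Chapter~1]{RS}. Blowing up a second time to gain a translation symmetry is borrowed from Federer's dimension reduction for minimal surfaces \cite{Federer}.

\section{Left orderable groups}\label{section:background}

A group is \emph{left orderable} if it carries a total order preserved by left multiplication. It is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$.

A finitely generated subgroup of $\R$ is free abelian. So a finitely generated group maps onto $\Z$ as soon as it has a nonzero homomorphism to $\R$, and such homomorphisms are what we shall construct.

\begin{BH}[Burns--Hale \cite{Burns_Hale}]
A locally indicable group is left orderable.
\end{BH}

\section{PL group actions}\label{section:PL}

\subsection{Definitions}

Manifolds have dimension $n\ge 1$, with charts in $\R^n$ or in the half-space $H=\{x_n\ge 0\}$. A map is PL if, in charts, every point has a neighborhood covered by finitely many simplices on which the map is affine. All actions in this section are by PL homeomorphisms, and need not be faithful. A map $f$ is \emph{homogeneous} if $f(tx)=tf(x)$ for all $x$ and all $t\ge 0$.

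Let $G$ act on $M$ fixing a point $p$, and use a chart to identify $p$ with the origin of $\R^n$ or $H$. For $g\in G$, a neighborhood of $0$ is covered by finitely many simplices \emph{containing} $0$ on which $g$ is affine. Hence $g(tx)=tg(x)$ for all small $x$ and $0\le t\le 1$. It follows that $g$ agrees near $0$ with a unique homogeneous PL self-map $D_pg$ of $\R^n$ or $H$. By uniqueness, $D_p(gh)=D_pg\circ D_ph$.

\begin{definition}[Tangent action]
The action $g\mapsto D_pg$ is the \emph{tangent action} of $G$ at $p$. When $M$ is open in $\R^n$ we use the chart $x\mapsto x-p$.
\end{definition}

If $G$ is finitely generated, there is one neighborhood of $p$ on which every generator agrees with its tangent map. Therefore:
\begin{equation}\label{same}
\text{\emph{near $p$, the action and the tangent action have the same fixed points.}}
\tag{$*$}
\end{equation}

\begin{definition}[Partial action]
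We call an action \emph{partial} if it is nontrivial but fixes every point of some nonempty open set.
\end{definition}

\subsection{Left orderability}

Our goal is the following.

\begin{theorem}[Locally indicable]\label{theorem:LI}
If $M$ is a connected orientable $\PL$ manifold and $K$ is a nonempty closed $\PL$ submanifold of codimension $0$ or $1$, then $\PL_+(M,K)$ is locally indicable, and so left orderable.
\end{theorem}

We first show that blowing up keeps an action partial, and that blowing up a homogeneous action produces a new symmetry.

\begin{lemma}[Blow-up]\label{lemma:blow_up}
If a finitely generated group has a partial action on a connected $\PL$ manifold without boundary, then the tangent action at some fixed point is partial.
\end{lemma}
\begin{proof}
The interior $U$ of the fixed set is neither empty nor the whole manifold, so there is a point $p\in\overline U-U$. This point is fixed, and each of its neighborhoods contains both a nonempty open set of fixed points and a point that is moved. By \eqref{same}, the same holds for the tangent action at $p$.
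\end{proof}

\begin{lemma}[Translation]\label{lemma:translation}
Let $g$ be a homogeneous $\PL$ homeomorphism of $\R^n$ fixing $p$, and let $T=D_pg$. Then $T(v+sp)=T(v)+sp$ for all $v\in\R^n$ and $s\in\R$.
\end{lemma}
\begin{proof}
For small $t>0$,
\[
p+tT(v+sp)=g\bigl((1+ts)p+tv\bigr)=(1+ts)\,g\Bigl(p+\frac{tv}{1+ts}\Bigr)=(1+ts)p+tT(v).\qedhere
\]
\end{proof}

\begin{proposition}\label{proposition:partial}
If a finitely generated group $G$ has a partial action on a connected $\PL$ $n$-manifold without boundary, then $G$ has a nonzero homomorphism to $\R$.
\end{proposition}
\begin{proof}
We induct on $n$. By Lemma~\ref{lemma:blow_up}, we may assume that the action is a homogeneous action on $\R^n$.

Let $n=1$. Each element fixes $0$ and some other point, so it preserves both half-lines and multiplies each by a positive constant. The logarithms of these constants give two homomorphisms $G\to\R$. They are not both zero, since the action is nontrivial.

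Let $n>1$. Then $\R^n-\{0\}$ is connected and the action on it is partial, so by Lemma~\ref{lemma:blow_up} the tangent action at some $p\ne 0$ is partial. Choose linear coordinates $(y,s)\in\R^{n-1}\times\R$ in which $p=(0,1)$. By Lemma~\ref{lemma:translation},
\[
D_pg\,(y,s)=\bigl(\bar g(y),\,s+c_g(y)\bigr)
\]
for some PL maps $\bar g$ and $c_g$. Then $g\mapsto\bar g$ is an action on $\R^{n-1}$, and it fixes a nonempty open set because projection is an open map. If this action is nontrivial, it is partial, and we finish by induction. If it is trivial, then $g\mapsto c_g(y)$ is a homomorphism to $\R$ for every $y$. One of these is nonzero, since the tangent action is nontrivial.
\end{proof}

It remains to get a partial action from $K$.

\begin{proof}[Proof of Theorem~\ref{theorem:LI}]
Let $G\subset\PL_+(M,K)$ be nontrivial and finitely generated, and let $n=\dim M$. In some chart, $K$ contains a linear $(n-1)$-simplex. Center the chart at an interior point $p$ of this simplex, with the simplex lying in $\partial H$; the point $p$ may or may not be on $\partial M$. The tangent action at $p$ fixes $\partial H$ pointwise and preserves orientation, so it preserves $H$.

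If the tangent action is nontrivial on $H$, extend it from $H$ by the identity on the opposite half-space. This gives a partial action on $\R^n$. If it is trivial on $H$, then $G$ fixes a half-ball at $p$ by \eqref{same}. The action on the interior of $M$, which is connected and dense, is then partial.

In both cases $G$ maps onto $\Z$ by Proposition~\ref{proposition:partial}. Left orderability follows from the Burns--Hale theorem.
\end{proof}

\begin{remark}
Orientation served only to stop $G$ from exchanging the two sides of $K$ at $p$. So the proof also applies to nonorientable $M$ and the full group $\PL(M,K)$, provided that $K$ has codimension $0$, or has codimension $1$ and lies in $\partial M$.
\end{remark}

\section{Groups fixing codimension 2 submanifolds}\label{section:circular}

\subsection{Circularly ordered groups}

A group is \emph{circularly orderable} if it carries a circular order preserved by left multiplication. We use two standard facts, both found in \cite[Chapter~2]{Calegari_foliations}. Every subgroup of $\Homeo_+(S^1)$ is circularly orderable. A group is circularly orderable if it has a left orderable normal subgroup with circularly orderable quotient.

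\subsection{Knots}

Blowing up once in each direction along $K$ produces an action on the circle of normal directions.

\begin{theorem}[Circularly orderable]\label{theorem:CO}
If $M$ is a connected orientable $\PL$ manifold and $K$ is a nonempty closed $\PL$ submanifold of codimension $2$, then $\PL_+(M,K)$ is circularly orderable.
\end{theorem}
\begin{proof}
Let $n=\dim M$. After doubling $M$ and its homeomorphisms along the boundary, we may assume that $\partial M$ is empty. Choose a chart in which $K$ contains a neighborhood of $0$ in the subspace $W$ spanned by the basis vectors $e_1,\dots,e_{n-2}$. Let $\rho_0$ be the tangent action of $\PL_+(M,K)$ at $0$. For $1\le i\le n-2$, let $\rho_i$ be the tangent action of $\rho_{i-1}$ at $e_i$. Each $\rho_i$ is homogeneous, preserves orientation and fixes $W$ pointwise.

By Lemma~\ref{lemma:translation}, $\rho_i$ commutes with translations along $e_i$ for $i\ge 1$. This property passes to later tangent actions, because $D_pg(v)=\lim_{t\to 0^+}(g(p+tv)-p)/t$. Hence, on $W\times\R^2$,
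\[
\rho_{n-2}(g)(w,z)=\bigl(w+c_g(z),\,\bar g(z)\bigr),
\]
where $g\mapsto\bar g$ is a homogeneous, orientation-preserving action on $\R^2$. The induced action on rays is a homomorphism $\phi:\PL_+(M,K)\to\Homeo_+(S^1)$. By Burns--Hale and the two facts above, it suffices to show that $\ker\phi$ is locally indicable.

Let $G\subset\ker\phi$ be finitely generated, with no nonzero homomorphism to $\R$. For each $z\ne 0$, the map $g\mapsto\log(|\bar g(z)|/|z|)$ is a homomorphism on $G$, so $\bar g=\Id$ for all $g\in G$. Then each map $g\mapsto c_g(z)$ is a homomorphism $G\to W$, and so it vanishes. Thus $\rho_{n-2}$ is trivial on $G$.

By \eqref{same} and Proposition~\ref{proposition:partial}, an action of $G$ on a connected manifold without boundary is trivial if its tangent action at some fixed point is trivial. Applying this $n-1$ times, we find that $G$ acts trivially on $M$. So $G$ is the trivial group.
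\end{proof}

\end{document}
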